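\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\im}{\operatorname{im}}

\title{Representations of matroids by genuine spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Swartz represented every matroid by an arrangement of homotopy spheres. We show that genuine spheres suffice. For each $r$ there is a codimension in which every matroid of rank $r$ is represented by centrally symmetric PL subspheres of a sphere, with the spheres of each basis crossing like coordinate spheres. The codimension must grow at least exponentially with $r$. In particular, codimension two is not enough.
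\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Folkman and Lawrence \cite{FL,BLSWZ}, the matroids which come from arrangements of pseudospheres are exactly the orientable ones. Swartz \cite{Sw} showed that all matroids appear, in arrangements with a free involution, once the spheres are replaced by CW-complexes homotopy equivalent to spheres. He also proposed studying spheres of even codimension. Explicit constructions were later given by Anderson \cite{An} and by Engstr\"om \cite{En}, whose version allows any codimension, and Stamps \cite{St} extended the theory to weak maps. In all of this work the spaces have the homotopy type of spheres, but in general they are not manifolds.

For actual spheres the known results point the other way. Linear spheres of codimension $c$ give the $c$-arrangements of Goresky and MacPherson \cite{GM}. The V\'amos matroid has no such representation for any $c$, and the existence of one is undecidable \cite{KY}. Nonlinear spheres of codimension two were studied by Bj\"orner and Ziegler \cite{BZ}. In the related setting of locally flat $2$-spheres in $\mathbb{C}P^2$, finite projective planes cannot be realized \cite{RS,AG}.

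Our main result, Theorem \ref{main}, is that every matroid of rank $r$ has a representation by centrally symmetric PL spheres of codimension $c$ in $S^{cr-1}$, where $c$ depends only on $r$. All intersections are unknotted spheres, and the spheres of any basis form a copy of the coordinate arrangement. Thus the only concession to non-orientability is the codimension. One would like a single $c$, ideally $c=2$, to serve for all ranks. Theorem \ref{lower} shows that this is impossible, even without central symmetry. We do not determine the smallest $c$ for a given rank.

Sections \ref{matroids} and \ref{arr} contain the definitions. The construction produces at once a coherent family of arrangements, one for each join-closed set of flats. Sections \ref{block} and \ref{ext} show how to extend such a family. The argument there is a crude, large-codimension form of the multiple disjunction of Goodwillie and Klein \cite{GK}, proved directly by following shadows in the manner of Zeeman and Hudson \cite{Hu}. Section \ref{coord} starts the family, and is the one place where divisibility of $c$ is needed. The representation theorem is proved in section \ref{rep} and the restrictions on $c$ in section \ref{restr}.

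Put $I=[0,1]$, and for a manifold $Q$ put $\Lambda Q=Q\times 0\cup\partial Q\times I$. Besides elementary PL topology we rely on the following facts.

\begin{itemize}
\item A compact semialgebraic set can be triangulated compatibly with finitely many semialgebraic subsets. If two compact polyhedra, each with a finite list of subpolyhedra, are semialgebraically homeomorphic respecting the lists, then they are PL homeomorphic respecting the lists. This is the semialgebraic Hauptvermutung \cite{SY}, \cite[Theorem 2.1]{Sh}.

\item A continuous semialgebraic map to $\R^k$ is semialgebraically trivial, compatibly with finitely many given subsets, over each part of some finite semialgebraic partition of $\R^k$ (Hardt). The quotient of a compact semialgebraic set by a closed semialgebraic equivalence relation is semialgebraic (Brumfiel). See \cite[Chapters 9 and 10]{vdD}.

\item Let $W$ be a subpolyhedron of a compact PL $q$-manifold $Q$, with $\dim W\le q-3$ and $\dim (W\cap\partial Q)\le q-4$. Let $e:W\times I\to Q\times I$ be a PL embedding which is the inclusion on $(W\times I)\cap\Lambda Q$. Suppose that the preimages of $Q\times0$, $Q\times 1$ and $\partial Q\times I$ are the same as for the inclusion. Then $e$ extends to a PL homeomorphism of $Q\times I$ which is the identity on $\Lambda Q$. This is the concordance extension theorem \cite{Hu,HL}.
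\end{itemize}

\section{Matroids}\label{matroids}

Our terminology follows \cite{Ox}. We work with the lattice of flats $L$, a geometric lattice of rank $r\ge1$. A {\it basis} of a flat $X$ is a set of $\rk X$ atoms with join $X$. A basis of $L$ is a basis of $\hat1$.

Let $F<T$ and put $w(G)=\rk G-\rk F$. If $G_1,\dots,G_m\in(F,T]$ have join $T$, then $\sum w(G_a)\ge w(T)$ by semimodularity. When equality holds, $\mathbf G=\{G_1,\dots,G_m\}$ is a {\it decomposition} of $[F,T]$. Counting ranks gives three properties.

\begin{itemize}
\item[(D1)] No element of $(F,T]$ lies below two members of $\mathbf G$.
\item[(D2)] If one basis of $F$ is extended to a basis of each $G_a$, then the union is a basis of $T$.
\item[(D3)] If each member of a decomposition $\mathbf H$ lies below a member of $\mathbf G$, then each $G_a$ is the join of the members of $\mathbf H$ below it. Hence $\mathbf H=\mathbf G$ or $|\mathbf H|>|\mathbf G|$.
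\end{itemize}

Let $\A\subseteq L$ be non-empty and closed under joins. An element of $\A$ is {\it extreme} if it is not the join of two other elements of $\A$. Every element of $\A$ is a join of extreme elements. We call $\A$ a {\it coordinate} set if there is a basis of $L$ which contains a basis of each element of $\A$.

Regard subsets of $L$ as vertices of the cube $I^L$, whose coordinates are written $p_X$. Let $\K$ be the complex of those faces all of whose vertices are non-empty and join-closed. A cell $\rho$ of $\K$ has a smallest vertex $\B(\rho)$ and a largest vertex $\A(\rho)$. The cells correspond to the pairs $\emptyset\ne\B\subseteq\A$ in which $\A$ is join-closed and $\A-\B$ consists of extreme elements of $\A$. Let $j(\rho)$ be the rank of the largest element of $\A(\rho)$. The cell $\rho$ is a {\it coordinate cell} if $\A(\rho)$ is a coordinate set. Coordinate cells form a subcomplex. The $d$-skeleton of a complex $\E$ is written $\E^d$.

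\section{Arrangements of pseudospheres}\label{arr}

For a positive integer $c$ put $D=[-1,1]^c$. Let $D^{(j)}$ be the product of $j$ copies of $D$, and let $S^{(j)}=\partial D^{(j)}$, a sphere of dimension $cj-1$. A map which commutes with $x\mapsto-x$ is {\it odd}.

\begin{defn}\label{def}
A {\bf pseudosphere arrangement of codimension $c$} representing $L$ is a family of subpolyhedra $S_X\subseteq S^{(r)}$, $X\in L$, such that
\begin{itemize}
\item[(a)] $S_{\hat0}=S^{(r)}$ and $S_X\cap S_Y=S_{X\vee Y}$;
\item[(b)] for every basis $b_1,\dots,b_r$ some PL homeomorphism of $S^{(r)}$ carries $S_{b_i}$ onto $\{(x_1,\dots,x_r)\in S^{(r)}:x_i=0\}$ for all $i$.
\end{itemize}
It is {\bf antipodal} if $S_X=-S_X$ for all $X$ and the homeomorphisms in {\rm(b)} can be chosen odd.
\end{defn}

Each $S_X$ is then an unknotted PL sphere of codimension $c\rk X$, and $L$ is the intersection lattice of the spheres of the atoms. The spheres contained in $S_X$ represent the contraction $[X,\hat1]$. For $c=1$ these are pseudosphere arrangements in the usual sense, so only orientable matroids occur.

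Condition (b) says that the spheres cross rather than touch. The whole difficulty lies there, as the following shows.

\begin{prop}
For every $L$ and every $c\ge2$ there are PL spheres $S_X\subseteq S^{(r)}$ of codimension $c\rk X$ which satisfy {\rm(a)}.
\end{prop}

\begin{proof}
Start with $S_{\hat1}=\emptyset$. Suppose that $k<r$ and that the spheres of the flats of corank less than $k$ have been placed in $S^{(k)}$. For each $X$ of corank $k$ choose a PL function $f_X:S^{(k)}\to I$ with zero set $\bigcup_{Y>X}S_Y$, and choose distinct points $u_X\in\partial D$. Let $S_X$ be the graph of $f_Xu_X$ in $S^{(k)}\times D\subseteq S^{(k+1)}$. These graphs meet each other and $S^{(k)}\times0$ only in the zero sets, so (a) persists.
\end{proof}

\section{Block embeddings}\label{block}

In this section and the next, spaces are compact semialgebraic sets with a free involution, subspaces are closed and invariant, and maps are continuous, semialgebraic and equivariant. The quotient of $V$ by its involution is $\bar V$. A {\it manifold} is a space whose triangulations are PL manifolds, possibly with boundary. For a manifold $Q$, a collar gives
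\begin{equation}\label{horn}
(Q\times I,\Lambda Q)\cong(\Lambda Q\times I,\Lambda Q\times0).
\end{equation}
So every homeomorphism of $\Lambda Q$ extends to $Q\times I$. The extension necessarily preserves $Q\times1$.

\begin{lem}\label{hudson}
The concordance extension theorem holds for semialgebraic equivariant maps.
\end{lem}

\begin{proof}
By unique path lifting we may pass to $\bar Q$ and forget the involution. Triangulate $(Q,W)$ and give $Q\times I$ the product cell structure. Call a homeomorphism of a subcomplex {\it cellular} if it maps each cell onto itself. Cellular homeomorphisms, PL or semialgebraic, extend over larger subcomplexes by coning.

Choose a triangulation $t:Z\to Q\times I$ compatible with all cells and with the sets $e(\sigma)$, for $\sigma$ a cell of $W\times I$. The Hauptvermutung gives a PL homeomorphism $u:Z\to Q\times I$ such that $\theta=ut^{-1}$ is cellular. The sets $\theta e(\sigma)$ are polyhedra. The Hauptvermutung now gives a PL embedding $e'$ with $e'(\sigma)=\theta e(\sigma)$ for all $\sigma$. It is cellular on $(W\times I)\cap\Lambda Q$. After precomposing with a cellular PL homeomorphism we may assume that it is the inclusion there. Then $e'$ extends to a PL homeomorphism $h'$ which is the identity on $\Lambda Q$.

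We have $\theta e=e'\beta$ with $\beta$ cellular. Extend $\beta$ over $Q\times I$. Then $h=\theta^{-1}h'\beta$ extends $e$ and is cellular on $\Lambda Q$. Let $\kappa$ be a cellular homeomorphism equal to $h$ on $\Lambda Q$ and to the identity on $W\times I$. The required extension is $h\kappa^{-1}$.
\end{proof}

Let $N$ be a manifold, $V$ a space with a distinguished subspace $\partial V$, and $\E$ a subcomplex of $\K$. An embedding $e$ of a subspace of $V\times\E$ in $N\times\E$ is a {\it block embedding} if, whenever $e(x,p)=(y,q)$, the points $p$ and $q$ lie in the same open cell, and $y\in\partial N$ exactly when $x\in\partial V$. A {\it block automorphism} is a block embedding of $N\times\E$ onto itself. The restriction of $e$ over a vertex $v$ is written $e_v$.

\begin{lem}\label{straight}
Let $v=[\hat0,T]$ and $\emptyset\ne Z\subseteq v$. Let $\E$ consist of the cells with $Z\subseteq\B(\rho)$ and $\A(\rho)\subseteq v$. Suppose that $\dim V\le\dim N-3$ and $\dim\partial V\le\dim N-4$. Let $V_\rho\subseteq V$ be subspaces which depend only on $\B(\rho)$ and increase with it. For every block embedding $e$ of $\bigcup_{\rho\in\E^{d+1}}V_\rho\times\rho$ there is a block automorphism $h$ of $N\times\E^d$, the identity over $v$, such that $e=h\circ(e_v\times\id)$ over $\E^d$.
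\end{lem}

\begin{proof}
List $[\hat0,T]$ in order of decreasing rank. For a cell other than $v$, let $H$ be the first flat missing from its smallest vertex. All flats of $(H,T]$ are present, so adding $H$ to a vertex of the cell leaves it join-closed. Hence the cells other than $v$ fall into pairs, each consisting of a prism $\rho=\rho'\times I$ in the direction $p_H$ and its face $p_H=0$. The two cells of a pair have the same smallest vertex. We take the pairs in reverse order of $H$, and for fixed $H$ in order of increasing dimension, up to $\dim\rho'=d$.

Parametrize $I$ by $1-p_H$. When we reach $\rho$, the map $h$ is already defined over $\Lambda\rho'$. Extend it over $\rho$ by applying (\ref{horn}) to $\rho'$. Then $h^{-1}e$ agrees with $e_v\times\id$ over $\Lambda\rho'$. Apply Lemma \ref{hudson} to $\partial N\times\rho'$, and extend the result by the identity over $\Lambda\rho'$ and then by (\ref{horn}) to $N\times\rho$. This corrects $h$ so that the two maps also agree on $(V_\rho\cap\partial V)\times\rho$. Lemma \ref{hudson} for $N\times\rho'$ makes them agree on all of $V_\rho\times\rho$.
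\end{proof}

\section{Extensions of block embeddings}\label{ext}

Fix $F<T$ in $L$, and put $w(G)=\rk G-\rk F$ and $s=w(T)$. Let $\C$ consist of the cells with $F\in\B(\rho)$ and $\A(\rho)\subseteq[\hat0,T]$. Let $\C_0$ be the subcomplex of those cells of $\C$ which are coordinate cells or have $j(\rho)<\rk T$.

Let $N$ be a manifold of dimension $n<cs$. Let $(V,\partial V)$ be a space covered by subspaces $V_G$, $F<G\le T$, such that $V_G\cap V_H=V_{G\vee H}$ and
\begin{equation}\label{dims}
\dim V_G\le n-cw(G),\qquad \dim(V_G\cap\partial V)\le n-1-cw(G).
\end{equation}
In particular $V_T=\emptyset$. The {\it carrier} of $x\in V$ is the largest $G$ with $x\in V_G$, and the {\it weight} of $x$ is $w(G)$ for this $G$. Let $V_\rho$ be the union of the $V_G$ with $G\in\B(\rho)$ and $G>F$. For $W\subseteq V$ and $\E\subseteq\C$ put
$$W[\E]=\bigcup_{\rho\in\E}(W\cap V_\rho)\times\rho.$$

\begin{defn}
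A {\bf $d$-problem} consists of $N$ and $V$ as above and a block embedding $e$ of $V[\C_0^d]\cup\partial V[\C^d]$ in $N\times\C^d$. It is {\bf solvable with loss $\lambda$} if the part of $e$ over $\C^{d-\lambda}$ extends to a block embedding of $V[\C^{d-\lambda}]$.
\end{defn}

\begin{lem}\label{easy}
Let $c\ge3$. A $d$-problem is solvable with loss $1$ in each of the following cases.
\begin{itemize}
\item[(i)] All carriers lie below a single flat $H<T$.
\item[(ii)] All carriers are members of a single decomposition of $[F,T]$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\A$ be a vertex of $\C$ outside $\C_0$. We claim that $\A$ has an extreme element $X\ne F$ such that, among the cells with $\A(\rho)=\A$, the space $V_\rho$ does not depend on whether $X\in\B(\rho)$.

Any extreme element other than $F$ which is not above $F$, or is below no carrier, will do. Suppose that there is none. The extreme elements have join $T$, so the carriers do too, and we are in case (ii). Let $\{G_a\}$ be the decomposition. If the extreme elements below each $G_a$ formed a chain, $\A$ would be a coordinate set by (D2). So some $G_a$ lies above two incomparable extreme elements $X$ and $X'$. By (D1), $V_X=V_{G_a}=V_{X\vee X'}$. Since $X\vee X'$ is not extreme, it belongs to $\B(\rho)$ whenever $\A(\rho)=\A$. This proves the claim.

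The cells of $\C$ with largest vertex $\A$ fall into pairs, each consisting of a prism $\rho=\rho'\times I$ in the direction $p_X$ and its face $p_X=1$. By the claim both have the same $V_\rho$. We extend $e$ over these pairs in order of increasing $|\A|$ and then of increasing dimension, up to $\dim\rho'=d-1$.

Put $Q=N\times\rho'$ and $W=V_\rho\times\rho'$. When we reach $\rho$ we already have an embedding $e_0:W\to Q$ over the face $p_X=0$. We also have $e$ on $\partial W\times I$, where $\partial W=e_0^{-1}(\partial Q)$. By Lemma \ref{hudson} for the manifold $\partial Q$, there is a homeomorphism $h$ of $\partial Q\times I$, the identity on $\partial Q\times0$, with $e=h\circ(e_0\times\id)$ on $\partial W\times I$. Extend $h$ by the identity on $Q\times0$ and then over $Q\times I$ by (\ref{horn}). The same formula now defines $e$ on $W\times I$.
\end{proof}

We will cut an arbitrary problem into problems of these two kinds. Write $\varphi$ for the $\bar N$-coordinate of $e$. The {\it classes} of a problem are those of the equivalence relation on $\bar V\sqcup\bar N$ generated by $x\sim\varphi(x,p)$, for all $(x,p)$ in the domain of $e$. The {\it weight} of a class is the sum of the weights of its points in $\bar V$.

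\begin{lem}\label{gp}
Let $c\ge s(2d+1)$. After composing $e$ with a block automorphism arbitrarily close to the identity, every class of a $d$-problem has weight at most $s$.
\end{lem}

\begin{proof}
Cover $\bar N$ by finitely many sets $\{\delta_i>0\}$, where $\delta_i\ge0$ is semialgebraic and Lipschitz with compact support in a chart modeled on $\R^n$ or on $\{y_n\ge0\}$. In that chart put
$$g_i(y,q)=(y+\delta_i(y)\Phi_i(y,q),\,q),$$
where $\Phi_i$ is a polynomial map of degree at most $2s$. In a half-space chart, multiply the last component of $\Phi_i$ by $y_n$. For small coefficients the composite $g_\Phi$ of the $g_i$ is a block automorphism of $\bar N\times\C^d$. It is isotopic to the identity, so it lifts to $N\times\C^d$.

Fix at most $2s$ distinct points of $\bar N\times\C^d$. The set of $\Phi$ for which $g_\Phi$ sends them to prescribed positions has codimension at least the sum of $n$ for each interior point and $n-1$ for each point over $\partial\bar N$. To see this, partition the set according to the last step $i$ at which each point has $\delta_i>0$. At that step the point must reach its prescribed position. Given the earlier polynomials, these are independent affine conditions on $\Phi_i$, by interpolation.

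Suppose that $g_\Phi e$ has a class of weight greater than $s$. All weights are positive. So there are distinct points $x_0,\dots,x_m\in\bar V$ with $m\le s$, whose weights $w_a$ have sum at least $s+1$, and a tree on them in which every edge comes from an equation $\varphi(x_a,p)=\varphi(x_b,p')$. By (\ref{dims}) the choices of the $x_a$ and of the $2m$ parameters form a semialgebraic set of dimension at most
$$(m+1)n-c(s+1)+2md.$$
For a fixed choice, the $m$ equations form a forest on at most $2m$ distinct points of the domain of $e$. The points of a component of this forest lie all in the interior or all in the boundary. By the previous paragraph, the $\Phi$ which satisfy the equations have codimension at least $m(n-1)$. This exceeds the displayed dimension, because $n+m(2d+1)<cs+c$. Hence the bad $\Phi$ form a set of positive codimension.
\end{proof}

\begin{prop}\label{solve}
There is a number $\lambda(s)$, depending only on $s$, such that every $d$-problem with $d\ge\lambda(s)$ and $c\ge s(2d+1)$ is solvable with loss $\lambda(s)$.
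\end{prop}

\begin{proof}
Call a problem {\it subordinate} to a set of flats if each carrier lies below one of them. Put $\lambda_s=1$ and $\lambda_m=2+(2s+1)\lambda_{m+1}$. We prove by downward induction on $m$ that a $d$-problem with $d\ge\lambda_m$ and $c\ge s(2d+1)$ is solvable with loss $\lambda_m$ if it is subordinate to a decomposition $\mathbf G=\{G_1,\dots,G_m\}$. Every problem is subordinate to $\{T\}$, so we can take $\lambda(s)=\lambda_1$. If $m=s$, then each $G_a$ covers $F$ and Lemma \ref{easy}(ii) applies. Let $m<s$.

\smallskip
{\it Step 1: straightening.} By (D1) every point of $V_{G_a}$ has carrier $G_a$. So these sets are disjoint, and Lemma \ref{easy}(ii) solves the problem restricted to their union $P$. Apply Lemma \ref{straight} to that solution. Composing with a block automorphism does not affect solvability. Thus, after lowering $d$ by two, we may assume that $\varphi(x,p)$ is independent of $p$ and embeds $\bar P$. The compact sets swept out by $\varphi$ on the different $\bar V_{G_a}$ are then disjoint. They remain disjoint after a small perturbation, so by Lemma \ref{gp} we may also assume that all classes have weight at most $s$.

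\smallskip
{\it Step 2: the space of classes.} Each class has at most $s$ points in $\bar V$. So the equivalence relation is closed and semialgebraic, and the classes form a compact semialgebraic set $Y$.

Let $H$ be the join of $F$ and the carriers of the points of a class. If $H<T$, we give the class {\it type} $\{H\}$ and {\it height} $w(H)$. If $H=T$, the bound on the weight shows that its points in $\bar V$ have distinct carriers, which form a decomposition $\mathbf H$. We then give it type $\mathbf H$ and height $2s-|\mathbf H|$, which is at least $s$. The type $\mathbf G$ does not occur. For $m=1$ this is because $V_T=\emptyset$. For $m>1$ such a class would meet $\bar V$ in exactly one point of each $\bar V_{G_a}$ and nothing else, which Step 1 excludes. By (D3), every decomposition which occurs as a type has more than $m$ members.

The image of each $V_G$ in $Y$ is closed. Hence each $y\in Y$ has a neighborhood in which all carriers lie below carriers of $y$, and so below members of its type. By (D3), a class in this neighborhood has the same type as $y$ or has smaller height. Therefore the set $Y_j$ of classes of height at least $j$ is closed, and the type is locally constant on $Y_j-Y_{j+1}$.

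For $1\le j\le2s$ let $\tau_j:Y\to\R$ be the distance to $Y_j$, or the constant $1$ if $Y_j$ is empty. We choose $\epsilon_{2s},\dots,\epsilon_1\in(0,1)$ in this order. Put
$$K_j=\{\tau_i\ge\epsilon_i\mbox{ for all }i>j\},\qquad R_j=K_j\cap\{\tau_j\le\epsilon_j\},\qquad R_0=K_0.$$
The compact set $K_j\cap Y_j$ misses $Y_{j+1}$, so it is a finite disjoint union of compact sets of constant type. For small $\epsilon_j$ the set $R_j$ lies in any prescribed neighborhood of it. So we can arrange that
\begin{itemize}
\item[$(*)$] each $R_j$ is a finite disjoint union of compact semialgebraic sets, in each of which all carriers lie below members of a single type.
\end{itemize}
We also take the $\epsilon_j$ to be generic. Regard the $\tau_j$ as functions on $\bar V\sqcup\bar N$. For each set $J$ of indices fix a Hardt partition for $(\tau_j)_{j\in J}$, compatible with $\partial N$, $\partial V$ and the $V_G$. Choose the $\epsilon_j$ algebraically independent over the coefficients which define these partitions. Then $(\tau_j)_{j\in J}$ is trivial over a neighborhood of $(\epsilon_j)_{j\in J}$.

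\smallskip
{\it Step 3: cutting.} Give each point of $V$ and $N$ the vector of signs of the numbers $\tau_j-\epsilon_j$. Order sign vectors coordinatewise, with $0<+$ and $0<-$. Let $N_\alpha$ consist of the points with sign vector at most $\alpha$. Let $\partial N_\alpha$ consist of those among them which lie in $\partial N$ or have sign vector less than $\alpha$. Define $V_\alpha$ and $\partial V_\alpha$ in the same way. Let $z$ be the number of zeros of $\alpha$.

A fiber of $(\tau_j)_{j\in J}$ in $N$ over $(\epsilon_j)_{j\in J}$ is a manifold, since by triviality and the Hauptvermutung its product with an open cube is a PL manifold. Locally $N_\alpha$ is the product of such a fiber and an orthant. So $N_\alpha$ is a manifold of dimension $n-z$ with boundary $\partial N_\alpha$. Triviality also shows that $(V_\alpha,\partial V_\alpha)$ satisfies (\ref{dims}) with $n-z$ in place of $n$. The $\tau_j$ are constant on classes, so $e$ preserves sign vectors.

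We extend $e$ over the $V_\alpha$, with values in $N_\alpha$, in order of decreasing $z$. When we reach $\alpha$, the map $e$ and the earlier extensions fit together to give a problem for $N_\alpha$ and $V_\alpha$. They are jointly injective because each of them preserves sign vectors. This problem lies over $R_j$, where $j$ is the last index with $\alpha_j\ne+$, or $j=0$ if there is none. By $(*)$ it is a disjoint union of problems, each subordinate to a single flat $H<T$ or to a decomposition with more than $m$ members. By Lemma \ref{easy}(i) and the induction hypothesis it is solvable with loss $\lambda_{m+1}$. There are $2s+1$ values of $z$, so the total loss is at most $\lambda_m$.
\end{proof}

\section{Coordinate arrangements}\label{coord}

We now describe the families to be constructed. They are families of cubes rather than spheres, so that the dimension can be raised by taking a product. Block embeddings of cubes are defined as before. They are odd and semialgebraic, and the distinguished subspace of $D^{(j)}$ is $S^{(j)}$.

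\begin{defn}
A {\bf system of depth $s$} on a subcomplex of $\K$ assigns a block embedding
$$e^\rho_{FG}:D^{(j(\rho)-\rk G)}\times\rho\to D^{(j(\rho)-\rk F)}\times\rho$$
to each cell $\rho$ and each pair $F<G$ in $\B(\rho)$ with $j(\rho)-\rk F\le s$, so that
\begin{itemize}
\item[(S1)] $e^\rho_{FG}\,e^\rho_{GH}=e^\rho_{FH}$ for $F<G<H$;
\item[(S2)] $\im e^\rho_{FG}\cap\im e^\rho_{FH}=\im e^\rho_{F,G\vee H}$ for $G,H>F$;
\item[(S3)] over a face $\rho'$ of $\rho$, the map $e^\rho_{FG}$ is the product of $e^{\rho'}_{FG}$ and the identity of $D^{(j(\rho)-j(\rho'))}$.
\end{itemize}
\end{defn}

\begin{prop}\label{linear}
For each $r$ there is an integer $a_r>0$ with the following property. If $a_r$ divides $c$ and $L$ has rank $r$, then there is a system of depth $r$ on the coordinate cells. Moreover, at the vertex consisting of all joins of subsets of a basis $b_1,\dots,b_r$, an odd PL homeomorphism of $D^{(r)}$ carries each $\im e_{\hat0b_i}$ onto $\{x_i=0\}$.
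\end{prop}

\begin{proof}
Let $\Gamma(n)$ be the identity component of the simplicial group of odd PL homeomorphisms of $[-1,1]^n$. A quarter turn of the square lies in $\Gamma(2)$, as one sees by sliding the boundary and coning. So $\Gamma(n)$ contains all even permutations of the coordinates. For even $n$ the homomorphism $\Gamma(n)\to\Gamma(kn)$, $h\mapsto h\times\dots\times h$, is therefore a product of $k$ conjugates in $\Gamma(kn)$ of the standard inclusion $\iota$. On homotopy groups it is $k\iota_*$. It follows that for each $m$ the homotopy groups of the direct limit of the $\Gamma(m\cdot n!)$ along these maps are divisible and torsion-free.

Let $c$ be even. For a coordinate cell $\rho$ with $j=j(\rho)$ we define a simplicial groupoid $\G_c(\rho)$. An object is a family of subsets $\Omega_F\subseteq\{1,\dots,j\}$, $F\in\B(\rho)$, with
$$|\Omega_F|=j-\rk F,\qquad \Omega_F\cap\Omega_G=\Omega_{F\vee G}.$$
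Objects exist: number a basis of the largest flat of $\A(\rho)$ which contains bases of all the others, and let $\Omega_F$ list its atoms not below $F$. An object partitions $\{1,\dots,j\}$ into the regions of its Venn diagram. By inclusion-exclusion, corresponding regions $R$ and $R'$ of two objects have the same size. A morphism is a homeomorphism of $D^{(j)}$ which is a product, over the regions, of maps $D^R\to D^{R'}$ lying in $\Gamma(c|R|)$. Since $c$ is even, this does not depend on how $R$ and $R'$ are numbered.

Let $Y_c(\rho)$ be the diagonal of the nerve of $\G_c(\rho)$. It is equivalent to $\prod_RB\Gamma(c|R|)$, so it is simply connected. Let $\Pi(\rho)\subseteq Y_c(\rho)$ be the nerve of the subgroupoid of permutations of the $j$ factors. That groupoid is finite and connected, so $\Pi(\rho)$ is rationally acyclic. Taking $k$-fold products gives maps $Y_c\to Y_{kc}$. By the first paragraph, the direct limit $Y_\infty(\rho)$ over $c=n!$ is a simply connected rational space.

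If $\rho'$ is a face of $\rho$, there is a functor $\G_c(\rho')\to\G_c(\rho)$. It forgets the $\Omega_F$ with $F\notin\B(\rho)$, adds $j(\rho')+1,\dots,j(\rho)$ to the others, and multiplies morphisms by an identity. So $\Pi$, $Y_c$ and $Y_\infty$ are functors of $\rho$.

To treat all lattices of rank $r$ at once, order each of them linearly. Identify two coordinate cells if there is a bijection between their largest vertices which preserves the linear order, joins, ranks and the smallest vertices. Such a bijection is unique. Since $|\A(\rho)|\le2^r$, the resulting classes and their face inclusions form a finite category which depends only on $r$. Our functors are defined on this category. The cubes $\rho$ themselves form a free CW-diagram on it, with one cell for each object.

Apply Bousfield's localization functor for rational homology \cite{Bo}. It makes each $\Pi(\rho)$ contractible, so by induction on dimension there is a natural map from the cubes to the localization of $\Pi$, and hence to that of $Y_\infty$. The map from $Y_\infty$ to its localization is a weak equivalence at each object. Since the cubes form a free CW-diagram, we obtain natural maps $\rho\to Y_\infty(\rho)$. By compactness they land in $Y_{a_r}$ for some $a_r$. Thus there are natural maps $\rho\to Y_c(\rho)$ for every multiple $c$ of $a_r$. After subdividing the cubes we may take them to be simplicial.

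A simplicial map to $Y_c(\rho)$ is a PL cocycle with values in $\G_c(\rho)$. It defines a bundle over $\rho$ with fiber $D^{(j)}$. Odd maps fix the origin, so this bundle has subbundles $E^\rho_F$ with fibers $D^{\Omega_F}\times0$, and $E^\rho_F\cap E^\rho_G=E^\rho_{F\vee G}$. By naturality the restriction of $E^\rho_F$ to a face $\rho'$ is $E^{\rho'}_F\times D^{(j(\rho)-j(\rho'))}$.

For each $F$ we choose odd trivializations of the $E_F^\rho$ compatible with these restrictions, by induction on $|\A(\rho)|$. The cells with $\A(\rho)=\A$ and $F\in\B(\rho)$ are the faces of a single cube which contain its vertex $\A$. The union of the other faces is empty or a retract of the cube, so the trivialization already chosen there extends. The inclusions $E^\rho_G\subseteq E^\rho_F$ now form the required system.
\end{proof}

\section{The representation theorem}\label{rep}

\begin{thm}\label{main}
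For every $r\ge1$ there is an integer $c_r>0$ such that every geometric lattice of rank $r$ is represented by an antipodal pseudosphere arrangement of codimension $c$, for every positive multiple $c$ of $c_r$.
\end{thm}

\begin{proof}
Put $d_r=1$ and $d_{s-1}=d_s+\lambda(s)+s$. Let $c_r$ be a multiple of $a_r$ which is at least $r(2d_0+1)$. By induction on $s$ we construct a system of depth $s$ on $\K^{d_s}$. On coordinate cells it will be the system of Proposition \ref{linear}. On any other cell $\rho$, each map will be the cone on its restriction to the boundary of its domain. The cone points are the centers of the cubes $D^{(k)}\times\rho$. For $s=0$ there is nothing to construct.

Suppose that we have a system of depth $s-1$. The new maps $e^\rho_{FG}$ are grouped according to $F$ and the largest flat $T$ of $\A(\rho)$, where $\rk T-\rk F=s$. No condition relates two different groups. So fix $F$ and $T$, and let $\C$ and $\C_0$ be as in section \ref{ext}. Let $v=[\hat0,T]$, and for $F\le G\le T$ put $\Sigma_G=S^{(\rk T-\rk G)}$. Multiply each map already defined over a cell $\rho$ of $\C$ by the identity of $D^{(\rk T-j(\rho))}$, and restrict to the boundary spheres. By (S3) the results fit together to form block embeddings $e_{GH}$ of $\Sigma_H$ in $\Sigma_G$, over the cells of $\C^{d_{s-1}}$ with $G,H\in\B(\rho)$. For $G>F$ they are defined over all of these cells. For $G=F$ they are defined over those in $\C_0$.

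Glue the spheres $\Sigma_G$, $F<G\le T$, along the maps $e^v_{GH}$. By (S1) and (S2) the result is a space $V$ in which each $\Sigma_G$ is embedded, say as $V_G$, and $V_G\cap V_H=V_{G\vee H}$.

For $G>F$ we construct block automorphisms $h_G$ of $\Sigma_G$, over the cells with $G\in\B(\rho)$, which are the identity over $v$ and satisfy
\begin{equation}\label{triv}
e_{GH}\,h_H=h_G\circ(e^v_{GH}\times\id)\qquad\mbox{for }G<H.
\end{equation}
This is done by downward induction on $\rk G$. By (S1), (S2) and (\ref{triv}) for larger flats, the maps $e_{GH}h_H$ fit together to form a block embedding in $\Sigma_G$. Over $\rho$ it is defined on the union of the $V_H$ with $G<H\in\B(\rho)$. Lemma \ref{straight} with $Z=\{F,G\}$ gives $h_G$. Each rank costs one dimension, so all the $h_G$ are defined over the skeleton of dimension $d=d_{s-1}-s$.

In the same way the maps $e_{FG}h_G$ fit together to form a block embedding of $V[\C_0^d]$ in $\Sigma_F\times\C^d$. This is a $d$-problem with $N=\Sigma_F$ and $\partial V=\emptyset$. By Proposition \ref{solve} we obtain an extension $e$ to $V[\C^{d_s}]$. On the cells outside $\C_0$ put $e_{FG}=e\,h_G^{-1}$. These maps of spheres satisfy (S1) by (\ref{triv}), and (S2) because $e$ is injective.

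We extend them to cubes in order of increasing $\dim\rho$. The boundary of $D^{(k)}\times\rho$ is the union of $S^{(k)}\times\rho$, where the map has just been defined, and $D^{(k)}\times\partial\rho$, where it is dictated by (S3). Take the cone. Conditions (S1) and (S2) pass from the boundaries to the cones. This completes the induction.

Consider the last step, in which $F=\hat0$ and $T=\hat1$, and $e$ is defined on $V[\C^1]$. Put $S_{\hat0}=S^{(r)}$ and $S_X=e_v(V_X)$ for $X>\hat0$. These centrally symmetric sets satisfy (a) of Definition \ref{def}. Let $b_1,\dots,b_r$ be a basis and let $u$ be the vertex consisting of the joins of its subsets. By Lemma \ref{straight} with $d=0$, an odd homeomorphism of $S^{(r)}$ carries each $S_{b_i}$ onto $e_u(V_{b_i})$. By Proposition \ref{linear}, another one carries these onto the coordinate spheres. So (b) holds with semialgebraic homeomorphisms.

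Finally, pass to the projective space $S^{(r)}/{\pm1}$. As in the proof of Lemma \ref{hudson}, a semialgebraic homeomorphism of it makes the images of all the $S_X$ polyhedra. By the Hauptvermutung the homeomorphisms in (b) can then be replaced by PL ones. Homeomorphisms of projective space lift to odd homeomorphisms of the sphere, and the theorem follows.
\end{proof}

\begin{remark}
Dividing by the involution represents every matroid of rank $r$ by PL copies of $\R P^{c(r-1)-1}$ in $\R P^{cr-1}$.
\end{remark}

\section{Restrictions on the codimension}\label{restr}

The arrangements in this section need not be antipodal. Let $\phi(n)$ be the number of integers in $\{1,\dots,n\}$ which are congruent to $0,1,2$ or $4$ modulo $8$. The case $p=2$, $n=c=1$ of the next theorem is the classical fact that the Fano plane is not orientable.

\begin{thm}\label{lower}
Let $p$ be a prime and $n\ge1$. Suppose that the projective geometry over $\F_p$ of rank $(p-1)(n+1)+1$ is represented by a pseudosphere arrangement of codimension $c$. If $p=2$, then $2^{\phi(n)}$ divides $c$. If $p$ is odd and $p^a$ is the largest power of $p$ dividing $c$, then $2(p-1)p^a>n$.
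\end{thm}

We will compute one spherical fibration in two ways. Given a pseudosphere arrangement and flats $A<B$, put $U(A,B)=S_A-S_B$. By Definition \ref{def}(b) it is homotopy equivalent to $S^{(\rk B-\rk A)}$. Write $[A,B]\nearrow[A',B']$ if $A\le A'$, $B'=A'\vee B$, and the two intervals have the same length. Then $U(A',B')\subseteq U(A,B)$. This inclusion is a homotopy equivalence, because one basis contains bases of all four flats.

A {\it family of intervals} over a finite poset $P$ assigns an interval $[A_\sigma,B_\sigma]$ to each $\sigma\in P$, with $[A_\sigma,B_\sigma]\nearrow[A_{\sigma'},B_{\sigma'}]$ for $\sigma\le\sigma'$. The homotopy colimit of the $U(A_\sigma,B_\sigma)$ is a spherical quasifibration over the order complex $|P|$. Let $\nu(A,B)$ be its stable fiber homotopy class. Two families which are related by $\nearrow$ at every $\sigma$ have the same class, and a constant family has class zero.

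An open cover $U=U_1\cup\dots\cup U_k$ gives natural maps
\begin{equation}\label{join}
U\stackrel{\simeq}{\longleftarrow}\operatorname*{hocolim}_{J\ne\emptyset}\ \bigcap_{i\in J}U_i\longrightarrow\operatorname*{hocolim}_{J\ne\emptyset}\ \prod_{i\in J}U_i\simeq U_1\ast\dots\ast U_k.
\end{equation}
Suppose that $U=U(A,B)$ and $U_i=U(A,C_i)$ for a decomposition $\{C_i\}$ of $[A,B]$. In the coordinates provided by (D2) each diagonal $\bigcap U_i\to\prod U_i$ is an equivalence, so the second map in (\ref{join}) is one too.

\begin{lem}\label{add}
If $[A,C]$, $[C,B]$ and $[A,B]$ are families of intervals over $P$, then $\nu(A,B)=\nu(A,C)+\nu(C,B)$.
\end{lem}

\begin{proof}
Triangulate the ambient sphere so that every $S_X$ is a full subcomplex. Omitting $\sigma$ from the notation, let $O$ be the union of the open simplices of $S_A$ which have a vertex in $S_C-S_B$. It is functorial in $\sigma$, it deformation retracts to $U(C,B)$, and $U(A,B)=U(A,C)\cup O$. It remains to check, for each $\sigma$, that (\ref{join}) consists of equivalences for this cover.

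Choose $C'$ so that $\{C,C'\}$ is a decomposition of $[A,B]$. Since $S_C\cap S_{C'}=S_B$, we have $U(C,B)\subseteq O\subseteq U(A,C')$. Since $[A,C']\nearrow[C,B]$, the inclusion $O\subseteq U(A,C')$ is an equivalence. Now compare with the cover by $U(A,C)$ and $U(A,C')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $\pi$ be cyclic of order $p$ with generator $\gamma$. Put $R=\F_p[\pi]$ and $t=\gamma-1$, so that $R=\F_p[t]/(t^p)$. Let $E$ be the $R$-module with generators $u_0,\dots,u_n$ and relations $t^{p-1}u_i=t^{p-1}u_j$. Its dimension is $(p-1)(n+1)+1$, so we may take $L$ to be its lattice of $\F_p$-subspaces. Any assignment of elements of $\pi$ to the $u_i$ defines a module map $E\to R$. Let $H$ be the kernel of the linear form which sends every $gu_i$, $g\in\pi$, to $1$.

The sets $\sigma=\{g_iu_i:i\in J\}$, with $\emptyset\ne J\subseteq\{0,\dots,n\}$ and $g_i\in\pi$, are the faces of the join of $n+1$ copies of $\pi$. The group $\pi$ acts freely on this join. Let $P$ be the poset of orbits of faces, so that $|P|$ is the quotient. Let $B_\sigma$ be the submodule generated by $\sigma$, and $A_\sigma$ the submodule generated by the differences of its elements. Both depend only on the orbit of $\sigma$. A map $E\to R$ with $u_i\mapsto g_i^{-1}$ for $i\in J$ shows that $B_\sigma/A_\sigma$ is free on the common class of the elements of $\sigma$. Hence $[A,B]$ is a family of intervals of length $p$ over $P$.

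We have $B\cap H=A+tB$. For $0\le k<p$ this gives related families
$$[A+t^{k+1}B,\,A+t^kB]\ \nwarrow\ [t^k(B\cap H),\,t^kB]\ \nearrow\ [t^kH,\,t^kE].$$
Indeed, each of the three quotient spaces is spanned by $t^ku_i$ for any $i\in J$, and the same map $E\to R$ shows that this class is nonzero. The last family is constant. By Lemma \ref{add}, $\nu(A,B)=0$.

On the other hand, the $p$ flats $C_{g\sigma}=A_\sigma+\operatorname{span}(g\sigma)$, $g\in\pi$, form a decomposition of $[A_\sigma,B_\sigma]$. Each satisfies $[A_\sigma,C_{g\sigma}]\nearrow[H,E]$, and $U(H,E)=S_H$ is a fixed $(c-1)$-sphere. By (\ref{join}), $U(A_\sigma,B_\sigma)$ is naturally equivalent to the join of copies of $S_H$ indexed by the faces in the orbit of $\sigma$. So $\nu(A,B)$ is the class of the sphere bundle of $c\xi$, where $\xi$ is the flat bundle over $|P|$ associated with the real regular representation of $\pi$. We conclude that $c\xi$ is stably fiber homotopy trivial.

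If $p=2$, then $|P|=\R P^n$ and $\xi$ is the sum of a trivial line and the tautological line bundle. By Adams \cite{Ad1,Ad2}, its stable fiber homotopy class has order $2^{\phi(n)}$.

If $p$ is odd, then $\xi$ is the sum of a trivial line and $(p-1)/2$ complex line bundles, given by nontrivial characters. The total Steenrod power therefore multiplies the Thom class of $c\xi$ by $(1+x^{p-1})^{c(p-1)/2}$, where $x$ generates $H^2(\pi;\F_p)$. This class must equal $1$ on $|P|$. Its first nonconstant term has degree $2(p-1)p^a$. The join is $(n-1)$-connected, so $H^*(\pi;\F_p)$ injects into $H^*(|P|;\F_p)$ in degrees at most $n$. Hence $2(p-1)p^a>n$.
\end{proof}

\begin{cor}
Any numbers $c_r$ as in Theorem \ref{main} are divisible by $2^{\phi(r-2)}$ for $r\ge3$, and every positive integer divides $c_r$ for all large $r$. The Fano plane has no representation in odd codimension, and the binary projective geometry of rank four has none in codimension two.
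\end{cor}

\begin{proof}
Apply Theorem \ref{lower}, using the fact that a projective geometry has the smaller ones over the same field as contractions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} P. Aceto and M. Golla, {\it Topological line arrangements with high multiplicities}, arXiv:2607.09398.

\bibitem{Ad1} J. F. Adams, {\it Vector fields on spheres}, Ann. of Math. {\bf 75} (1962), 603--632.

\bibitem{Ad2} J. F. Adams, {\it On the groups $J(X)$, II}, Topology {\bf 3} (1965), 137--171.

\bibitem{An} L. Anderson, {\it Homotopy sphere representations for matroids}, Ann. Comb. {\bf 16} (2012), 189--202.

\bibitem{BLSWZ} A. Bj\"orner, M. Las Vergnas, B. Sturmfels, N. White and G. M. Ziegler, {\it Oriented matroids}, second edition, Cambridge University Press, 1999.

\bibitem{BZ} A. Bj\"orner and G. M. Ziegler, {\it Combinatorial stratification of complex arrangements}, J. Amer. Math. Soc. {\bf 5} (1992), 105--149.

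\bibitem{Bo} A. K. Bousfield, {\it The localization of spaces with respect to homology}, Topology {\bf 14} (1975), 133--150.

\bibitem{vdD} L. van den Dries, {\it Tame topology and o-minimal structures}, Cambridge University Press, 1998.

\bibitem{En} A. Engstr\"om, {\it Topological representation of matroids from diagrams of spaces}, arXiv:1002.3441.

\bibitem{FL} J. Folkman and J. Lawrence, {\it Oriented matroids}, J. Combin. Theory Ser. B {\bf 25} (1978), 199--236.

\bibitem{GK} T. G. Goodwillie and J. R. Klein, {\it Multiple disjunction for spaces of smooth embeddings}, J. Topol. {\bf 8} (2015), 651--674.

\bibitem{GM} M. Goresky and R. MacPherson, {\it Stratified Morse theory}, Springer, 1988.

\bibitem{Hu} J. F. P. Hudson, {\it Concordance, isotopy, and diffeotopy}, Ann. of Math. {\bf 91} (1970), 425--448.

\bibitem{HL} J. F. P. Hudson and W. B. R. Lickorish, {\it Extending piecewise linear concordances}, Quart. J. Math. Oxford {\bf 22} (1971), 1--12.

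\bibitem{KY} L. K\"uhne and G. Yashfe, {\it Representability of matroids by $c$-arrangements is undecidable}, arXiv:1912.06123.

\bibitem{Ox} J. Oxley, {\it Matroid theory}, second edition, Oxford University Press, 2011.

\bibitem{RS} D. Ruberman and L. Starkston, {\it Topological realizations of line arrangements}, arXiv:1606.01776.

\bibitem{Sh} M. Shiota, {\it PL and differential topology in o-minimal structure}, arXiv:1002.1508. See also {\it O-minimal Hauptvermutung for polyhedra I}, Invent. Math. {\bf 196} (2014), 163--232.

\bibitem{SY} M. Shiota and M. Yokoi, {\it Triangulations of subanalytic sets and locally subanalytic manifolds}, Trans. Amer. Math. Soc. {\bf 286} (1984), 727--750.

\bibitem{St} M. T. Stamps, {\it Topological representations of matroid maps}, J. Algebraic Combin. {\bf 37} (2013), 265--287.

\bibitem{Sw} E. Swartz, {\it Topological representations of matroids}, J. Amer. Math. Soc. {\bf 16} (2003), 427--442.

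\end{thebibliography}

\end{document}
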